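\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ii}{{\mathrm i}}

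\begin{document}

\title[Untwisting doubly $\Lambda$-commuting row isometries]
{Untwisting doubly $\Lambda$-commuting row isometries, and classification of their universal $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L35; 47A45. Secondary: 46L65; 46L80.}
\keywords{$\Lambda$-commuting row isometries, Wold decomposition, Cuntz--Toeplitz algebra, twisted tensor product, ideal-related $KK$-theory}

\begin{abstract}
Let $\cT_\Lambda$ be the universal $C^*$-algebra of a $k$-tuple of doubly $\Lambda$-commuting row isometries of lengths $n_1,\ldots,n_k$. We prove that the twist between rows of length at least two can always be removed, by an isomorphism which respects Popescu's Wold decomposition. If all $n_i\geq 2$, every such tuple therefore corresponds to a doubly commuting tuple on the same space, with the same $C^*$-algebra, Wold decomposition and intertwiners. This solves the isomorphism problem left open by Kuzmin, Ostrovskyi, Proskurin, Weber and Yakymiv, for any number of rows and any twisting matrices. The result is sharp: $\cT_\Lambda$ is isomorphic to the untwisted algebra if and only if every row of length one commutes with all the other rows.

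For arbitrary $\Lambda$, we find explicit invariants which determine $\cT_\Lambda$ up to finitely many possibilities. We obtain complete invariants when the twist among the rows of length one is generic (in particular, when there is at most one such row) and when all rows have length one. This covers every case with $k=2$.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Toeplitz--Pimsner algebras of commuting automorphisms
\item[2.] An isomorphism theorem for Toeplitz--Pimsner algebras
\item[3.] Untwisting doubly $\Lambda$-commuting row isometries
\item[4.] Isomorphism invariants
\item[5.] Classification of the universal $C^*$-algebras
\end{enumerate}
\quad References
}

\section*{Introduction}

Fix positive integers $n_1,\ldots,n_k$ and, for $i\neq j$, matrices $\Lambda_{i,j}=[\lambda_{i,j}(s,t)]_{n_i\times n_j}$ with unimodular entries such that $\Lambda_{j,i}=\Lambda_{i,j}^*$. The rows $V_i=[V_{i,1}\cdots V_{i,n_i}]$ form a $k$-tuple of {\it doubly $\Lambda$-commuting row isometries} when
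\begin{equation}\label{rel}
V_{i,s}^*V_{i,t}=\delta_{st}I,\qquad V_{i,s}^*V_{j,t}=\overline{\lambda_{i,j}(s,t)}\,V_{j,t}V_{i,s}^*\quad (i\neq j).
\end{equation}
These relations force $V_{i,s}V_{j,t}=\lambda_{i,j}(s,t)V_{j,t}V_{i,s}$. We call a block $\Lambda_{i,j}$ {\it trivial} if all its entries are $1$.

Extending work of de Jeu and Pinto \cite{DJP}, Popescu \cite{Po} found a Wold decomposition for such tuples. He classified them by $2^k$ representations of the twisted tensor products $\otimes^\Lambda_{i\in C}\cO_{n_i}$ of Cuntz algebras, one for each $C\subset\{1,\ldots,k\}$. He also showed that the universal $C^*$-algebra $\cT_\Lambda$ of \eqref{rel} is generated by the standard tuple $\{S_{i,s}\}$ on $\ell^2(\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+)$. When all blocks are trivial, $\cT_\Lambda$ is the tensor product $\cT_{n_1}\otimes\cdots\otimes\cT_{n_k}$ of Cuntz--Toeplitz algebras. The Wold decomposition has since been extended to operator-valued twists and to product systems (see \cite{RSS}, \cite{SS}).

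Our subject is the extent to which this theory depends on $\Lambda$. For two single isometries, $\cT_\Lambda$ remembers the rotation algebra (see \cite{W} and the account in \cite[\S1.3]{KOPWY}). For $k=2$ and $n_1,n_2\geq2$, Kuzmin, Ostrovskyi, Proskurin, Weber and Yakymiv \cite{KOPWY} proved that the simple quotient of $\cT_\Lambda$ is always $\cO_{n_1}\otimes\cO_{n_2}$. For a constant twist, where they write $\cE^q_{n_1,n_2}$ for $\cT_\Lambda$, they proved that the largest ideal is independent of $q\in\TT$ as well. They left open whether $\cE^q_{n_1,n_2}\cong\cE^1_{n_1,n_2}$ \cite[\S1.4]{KOPWY}. Invariance of $K$-theory under such deformations is known for higher-rank graph algebras \cite{KPS}.

In Section 3, we prove that $\cT_\Lambda$ does not depend on any block $\Lambda_{i,j}$ with $n_i,n_j\geq2$ (see Theorem \ref{untwist}). In particular,
$$
\cT_\Lambda\cong\cT_{n_1}\otimes\cdots\otimes\cT_{n_k}\qquad\text{for every }\Lambda,\text{ if } n_1,\ldots,n_k\geq 2 .
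$$
The isomorphism respects the Wold decomposition. Popescu's classification then holds with ordinary tensor products of Cuntz algebras, and the passage from a twisted tuple to an untwisted one preserves the $C^*$-algebra that the tuple generates (see Corollary \ref{tuples}).

Rows of length one behave differently. To describe their contribution, set
$$
F:=\{j:\ n_j=1\},\qquad G:=\{i:\ n_i\geq2\}.
$$
For $j,l\in F$ we write $\lambda_{j,l}:=\lambda_{j,l}(1,1)$, and we regard $\TT^F$ as the dual group of $\ZZ^F$. For $B\subset F$ and $i\in G$, put
\begin{align*}
\theta(m,m')&:=\prod_{j\neq l}\lambda_{j,l}^{m_jm'_l}, &
R_B&:=\{m\in\ZZ^B:\ \theta(m,m')=1\text{ for all }m'\in\ZZ^B\},\\
\chi_{i,s}&:=(\lambda_{j,i}(1,s))_{j\in F}\in\TT^F, &
N_i&:=\{\chi_{i,1},\ldots,\chi_{i,n_i}\}^\perp\subset\ZZ^F .
\end{align*}
To each $i\in G$ we attach a closed subgroup of $\TT^F$, which contains all $\chi_{i,s}$, and an element of the integral group ring of its finite group of components:
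\begin{equation}\label{inv}
H_i:=\bigcap_{B\subset F}(R_B\cap N_i)^\perp,\qquad
z_i:=1-\sum_{s=1}^{n_i}[\chi_{i,s}]\in\ZZ[\pi_0H_i].
\end{equation}
We show in Section 4 that the $n_i$, the bicharacter $\theta$, and the groups $H_i$ are isomorphism invariants of $\cT_\Lambda$, up to a permutation of the rows. By Theorem \ref{sufficient}, these data together with the $z_i$, taken up to units, determine $\cT_\Lambda$.

The two directions are combined in Section 5. We deduce that $\cT_\Lambda\cong\cT_{n_1}\otimes\cdots\otimes\cT_{n_k}$ exactly when every block involving a row of length one is trivial. We then give complete invariants whenever $R_B=0$ for all $|B|\geq2$, with no restriction on the other blocks (see Theorem \ref{generic}). This condition holds for almost every $\theta$, and it is vacuous if $|F|\leq1$. Theorem \ref{other} treats further cases, among them $G=\emptyset$. For example, if $m\geq2$, then $\cE^q_{1,m}\cong\cE^{q'}_{1,m}$ if and only if $q=q'$ or neither of $q,q'$ is a root of unity. In the cases not covered by these theorems, a finite ambiguity remains which we do not resolve (see Remark \ref{left}).

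We change one row at a time, using an isomorphism theorem for Toeplitz--Pimsner algebras proved in Sections 1 and 2. These algebras are not purely infinite, so Kirchberg's classification \cite{Ki}, \cite{G1} does not apply to them. We apply it to a quotient and then lift the isomorphism, which is therefore not explicit. Two ideas are borrowed. The criterion that classes of the form $1-[E]$ agree up to a unit is due to Dadarlat \cite{Da} for Cuntz--Pimsner algebras of vector bundles; see \cite{G3} for an analogue for quasi-free actions. The classification of extensions through asymptotic unitary equivalence in a corona algebra comes from Gabe, Lin and Ng \cite{GLN}; see also \cite{NW}.

\section{Toeplitz--Pimsner algebras of commuting automorphisms}

This section describes the algebra obtained by adjoining one row isometry to a given $C^*$-algebra. Ideals are closed and two-sided, and tensor products are minimal. The multiplier and corona algebras of $B$ are $M(B)$ and $Q(B)$.

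In Sections 1 and 2, $A$ is a unital separable nuclear $C^*$-algebra, $\gamma$ is a continuous action of a compact abelian Lie group $\Gamma$ on $A$, and $g=(g_1,\ldots,g_n)\in\Gamma^n$. Let $\cF:=\ell^2(\FF_n^+)$, with left creation operators $\ell_s$, compact operators $\bK$, matrix units $e_{\mu\nu}$, and vacuum projection $e$. For a word $\mu=s_1\cdots s_m$, put $g_\mu:=g_{s_1}\cdots g_{s_m}$. We define $\cT(A,g)\subset M(\bK\otimes A)$ to be the $C^*$-algebra generated by
$$
\pi(a):=\sum_\mu e_{\mu\mu}\otimes\gamma_{g_\mu}(a)\quad(a\in A),\qquad L_s:=\ell_s\otimes1\quad(1\leq s\leq n).
$$
Usually we write $a$ for $\pi(a)$. By \cite[Theorem 3.4]{Pi}, this algebra is universal for a unital representation of $A$ together with the relations
\begin{equation}\label{cov}
L_s^*L_t=\delta_{st}1,\qquad aL_s=L_s\gamma_{g_s}(a).
\end{equation}
It is the closed span of the elements $L_\mu aL_\nu^*$, and it is nuclear \cite[\S7]{Ka}. The projection $P:=1-\sum_sL_sL_s^*=e\otimes1$ generates the essential ideal $\bK\otimes A$. We put $\cO(A,g):=\cT(A,g)/(\bK\otimes A)$. The map $A\to\cO(A,g)$ is injective, because every diagonal entry of $\pi(a)$ has norm $\|a\|$.

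An ideal $J\subset A$ is {\it $g$-invariant} if $\gamma_{g_s}(J)\subset J$ for all $s$. A closed subsemigroup of $\Gamma$ is a group, so such an ideal is invariant under the closed subgroup $\langle g\rangle$ generated by the $g_s$. Let $\cT(J)$ and $\cO(J)$ be the ideals generated by $J$ in $\cT(A,g)$ and $\cO(A,g)$. By universality, the quotients are $\cT(A/J,g)$ and $\cO(A/J,g)$. Since $\cT(A/J,g)\subset M(\bK\otimes A/J)$, it follows that
\begin{equation}\label{TJ}
\cT(J)=\{x\in\cT(A,g):\ x(\bK\otimes A)\subset\bK\otimes J\}.
\end{equation}

\begin{proposition}\label{ideals}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] The map $J\mapsto\cO(J)$ is an order isomorphism from the $g$-invariant ideals of $A$ onto the ideals of $\cO(A,g)$.
\item[(ii)] $\cO(A,g)\cong\cO(A,g)\otimes\cO_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A/J$ embeds in $\cO(A/J,g)$, we have $\cO(J)\cap A=J$. If $\cJ$ is an ideal of $\cO(A,g)$, then $\cJ\cap A$ is $g$-invariant, as $\gamma_{g_s}(a)=L_s^*aL_s$. After dividing by $\cO(\cJ\cap A)$, it remains to show that $\cJ\cap A=0$ implies $\cJ=0$. We follow Cuntz's argument \cite{Cu}.

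Let $E$ be the faithful expectation obtained by averaging the circle action $L_s\mapsto\zeta L_s$, and let $y$ be a finite sum of terms $L_\mu aL_\nu^*$. In $\cO(A,g)$ we have $a=\sum_sL_s\gamma_{g_s}(a)L_s^*$. Hence we may assume that $\min(|\mu|,|\nu|)=m$ and $\bigl||\mu|-|\nu|\bigr|\leq r$ in every term. Let $\omega$ be the word consisting of $r$ ones followed by a two, and consider the isometry $w:=\sum_{|\mu|=m}L_\mu L_\omega L_\mu^*$. Comparing the letters in position $r+1$ gives $L_\omega^*L_\eta L_\omega=0$ for $1\leq|\eta|\leq r$. Thus
$$
w^*L_\mu aL_\nu^*w=\begin{cases}L_\mu\gamma_{g_\omega}(a)L_\nu^*,&|\mu|=|\nu|=m,\\0,&|\mu|\neq|\nu|.\end{cases}
$$
So $w^*yw$ lies in a copy of $M_{n^m}(A)$, which meets $\cJ$ trivially, and has norm $\|E(y)\|$. Therefore $\|E(y)\|\leq\|y+\cJ\|$. By density $E(\cJ)=0$, and so $\cJ=0$.

For (ii), let the countable group $\widehat\Gamma$ act on $\cO_n=C^*(L_1,\ldots,L_n)\subset\cO(A,g)$ by $\beta_\xi(L_s):=\xi(g_s)L_s$. Szab\'o \cite[Theorem 3.4]{Sz} proved that any action $\beta$ of a countable amenable group on a Kirchberg algebra is cocycle conjugate to $\beta\otimes\id_{\cO_\infty}$. As $\cO_\infty$ has an asymptotically central sequence of unital endomorphisms, there are unital embeddings $\phi_m:\cO_\infty\to\cO_n$ which are asymptotically central and asymptotically fixed by each $\beta_\xi$.

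If $\gamma_h(a)=\xi(h)a$ for all $h\in\Gamma$, then $ax=\beta_\xi(x)a$ for $x\in\cO_n$. Such eigenvectors span a dense subspace of $A$, so $(\phi_m)$ is asymptotically central in $\cO(A,g)$. This gives (ii) by \cite[Theorem 7.2.2]{Ro}.
\end{proof}

\begin{proposition}\label{centre}
The centre of $\cT(A,g)$ consists of the elements $1\otimes a$, where $a$ is central in $A$ and fixed by every $\gamma_{g_s}$.
\end{proposition}

\begin{proof}
For such $a$, the element $1\otimes a=\pi(a)$ is central. Conversely, a central element commutes with $\bK\otimes A$, so it equals $1\otimes a$ for a central $a$. For $x\in\cT(A,g)$, let $x_m\in A$ be its diagonal entry at the word $s\cdots s$ of length $m$. Then $\|x_{m+1}-\gamma_{g_s}(x_m)\|\to0$, because this difference is eventually zero when $x=L_\mu bL_\nu^*$. Taking $x=1\otimes a$ gives $\gamma_{g_s}(a)=a$.
\end{proof}

Let $X$ be a second countable sober space. A {\it $C^*$-algebra over $X$} is a $C^*$-algebra $D$ with a map $U\mapsto D(U)$, from open sets to ideals, which preserves suprema and finite infima. It is {\it tight} if this map is an order isomorphism. A map $D\to D'$ is {\it $X$-equivariant} if it sends each $D(U)$ into $D'(U)$.

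Kirchberg's groups $KK(X;D,D')$ are the morphisms of a triangulated category of separable $C^*$-algebras over $X$. An extension $0\to I\to D\to D/I\to0$ over $X$ with an $X$-equivariant completely positive contractive section gives an exact triangle $\Sigma(D/I)\to I\to D\to D/I$, naturally in the extension \cite[\S3]{MN}. We write Kasparov products as compositions and identify $\bK\otimes A$ with $A$ in this category.

\begin{proposition}\label{pimsner}
Let $n\geq1$, and let $A$ be a $C^*$-algebra over $X$ with every $A(U)$ $g$-invariant. Equip $T:=\cT(A,g)$ with the ideals $\cT(A(U))$. Then $[\pi]\in KK(X;A,T)$ is invertible, and the class of the inclusion $\bK\otimes A\to T$ is $[\pi]\circ z(g)$, where
$$
z(g):=1-\sum_{s=1}^n[\gamma_{g_s}]\in KK(X;A,A).
$$
\end{proposition}

\begin{proof}
The second assertion follows from the orthogonal decomposition $\pi(a)=e\otimes a+\sum_sL_s\pi(\gamma_{g_s}(a))L_s^*$. For the first, we check that the proof of \cite[Theorem 4.4]{Pi} is $X$-equivariant.

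Let $\sigma_0$ be the identity representation of $T$ on $\cF\otimes A$, and define $\sigma_1$ by $\sigma_1(a):=a(1-P)$ and $\sigma_1(L_s):=L_s(1-P)$. The two agree modulo $\bK\otimes A$ and define a class $\kappa$ with $\kappa\circ[\pi]=1$. The class $[\pi]\circ\kappa$ is given by the induced pair $(\tilde\sigma_0,\tilde\sigma_1)$ on $\cF\otimes T$. For $0\leq t\leq1$, the operators $\tilde\sigma_0(a)$ and
$$
\ell_s(1-e)\otimes1+\sqrt{1-t^2}\,\ell_se\otimes1+t\,e\otimes L_s
$$
satisfy \eqref{cov}. They define a homotopy, constant modulo $\bK\otimes T$, from $\tilde\sigma_0$ to $\tilde\sigma_1\oplus(e\otimes\id_T)$. Thus $[\pi]\circ\kappa=1$.

In each of these representations, $a\in A(U)$ acts diagonally with entries in $A(U)$. As $A(U)$ generates $\cT(A(U))$, all of them are $X$-equivariant.
\end{proof}

\section{An isomorphism theorem for Toeplitz--Pimsner algebras}

Our aim here is to show that $z(g)$, up to a unit, determines $\cT(A,g)$. We use the following form of Kirchberg's theorem \cite{Ki}, proved by Gabe \cite[Theorems F and G]{G1}.

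\begin{theorem}\label{KG}
Let $D$ be a unital, separable, nuclear, $\cO_\infty$-stable, tight $C^*$-algebra over $X$.
\begin{enumerate}
\item[(i)] If $D'$ is another such algebra, every invertible $x\in KK(X;D,D')$ with $x_*[1]=[1]$ is the class of an isomorphism of $C^*$-algebras over $X$.
\item[(ii)] Let $E$ be a unital separable $C^*$-algebra over $X$. Let $\phi,\psi:D\to E$ be unital $*$-homomorphisms such that, for every $U$, each of $\phi(D(U))$ and $\psi(D(U))$ generates the ideal $E(U)$. If $[\phi]=[\psi]$ in $KK(X;D,E)$, there is a norm-continuous path $(w_t)_{t\geq0}$ of unitaries in $E$ with $w_t\phi(d)w_t^*\to\psi(d)$ for all $d\in D$.
\end{enumerate}
\end{theorem}

Part (ii) is a special case of the statement in \cite{G1}. The condition on ideals is $X$-fullness. The hypotheses on $D$ make $\phi$ and $\psi$ nuclear and strongly $\cO_\infty$-stable, and they give $KK_{\rm nuc}(X;D,E)=KK(X;D,E)$.

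The next lemma is known (see \cite[Lemma 4.3]{GLN} and \cite[\S1]{PW}). We include a proof of the version we need.

\begin{lemma}\label{glue}
Let $B$ be $\sigma$-unital, $D$ separable, and $\phi,\psi:D\to Q(B)$ $*$-homomorphisms. If $w_t\phi(d)w_t^*\to\psi(d)$ for all $d$, along a norm-continuous path of unitaries in $Q(B)$, then $w\phi(\cdot)w^*=\psi$ for a unitary $w\in Q(B)$.
\end{lemma}

\begin{proof}
Choose $t_m\to\infty$ with $\|w_{t_{m+1}}-w_{t_m}\|\to0$, and contractive lifts $W_m$ of $w_{t_m}$. Let $a_l,b_l$ lift $\phi(d_l),\psi(d_l)$, where $(d_l)$ is dense in $D$. Take a quasicentral approximate unit $(e_m)$ of $B$ with $e_{m+1}e_m=e_m$ and $e_0=0$, and put $f_m:=(e_m-e_{m-1})^{1/2}$. After passing to a subsequence of $(e_m)$, we have, for $m\geq2$,
$$
\|[f_m,y]\|\leq2^{-m},\qquad\|f_my\|\leq\|y+B\|+2^{-m}
$$
whenever $y$ is one of
$$
a_l,\quad b_l,\quad W_l,\quad W_ma_l-b_lW_m,\quad W_m^*W_l-1,\quad W_mW_l^*-1\qquad(l\leq m+1).
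$$
The $f_m$ commute, $\sum f_m^2=1$ strictly, and $f_mf_l=0$ for $|m-l|\geq2$. Put $W:=\sum_mf_mW_mf_m\in M(B)$. The commutator estimates give, modulo $B$,
\begin{align*}
Wa_l-b_lW&\equiv\sum_mf_m(W_ma_l-b_lW_m)f_m,\\
W^*W-1&\equiv\sum_{|m-l|\leq1}f_m^2f_l(W_m^*W_l-1)f_l .
\end{align*}
Each series splits into finitely many series of mutually orthogonal terms whose norms tend to zero, so both sums lie in $B$. The same holds for $WW^*-1$. Take $w:=W+B$.
\end{proof}

\begin{theorem}\label{engine}
Let $n\geq2$, and assume that $K_0(A)$ is infinite cyclic with generator $[1]$. Suppose that $g,g'\in\Gamma^n$ have the same invariant ideals in $A$. Identify these ideals with the open subsets of $X:=\Prim\cO(A,g)$, as in Proposition \ref{ideals}. If
$$
z(g')=u\circ z(g)\quad\text{for an invertible }u\in KK(X;A,A),
$$
then there is a unitary $W\in M(\bK\otimes A)$ with $W\cT(A,g)W^*=\cT(A,g')$. For each invariant ideal $J\subset A$, conjugation by $W$ matches the ideals generated by $J$ in the two algebras.
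\end{theorem}

\begin{proof}
Write $T,O$ for $\cT(A,g),\cO(A,g)$, use primes for $g'$, and put $B:=\bK\otimes A$. By Proposition \ref{ideals}, both $O$ and $O'$ satisfy the hypotheses on $D$ in Theorem \ref{KG}.

{\it Step 1: a common extension.} For $\xi\in\widehat\Gamma$, put $d_\xi:=\sum_\mu\xi(g_\mu)e_{\mu\mu}$, and define $d'_\xi$ likewise. Let $\cC$ be the $C^*$-algebra on $\cF$ generated by all $\ell_s$, $d_\xi$, $d'_\xi$. It is a quotient of a crossed product $\cT_n\rtimes\widehat\Gamma^2$, so it is separable and nuclear, and it contains $\bK$.

An invariant ideal $J$ is the closed span of eigenvectors of $\langle g\rangle$. Characters of $\langle g\rangle$ extend to $\Gamma$, so each such eigenvector satisfies $\pi(a)=d_\xi\otimes a$ for some $\xi$. Together with \eqref{TJ}, this gives
$$
T\subset\cC\otimes A,\qquad\cT(J)=T\cap(\cC\otimes J),
$$
and the same holds for $T'$. We obtain embeddings $\tau,\tau'$ of $O,O'$ into $(\cC/\bK)\otimes A$. Every algebra $D\otimes A$ will be regarded as an algebra over $X$ through the ideals $D\otimes A(U)$.

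The Choi--Effros theorem gives a unital completely positive section $\sigma:\cC/\bK\to\cC$. Then $\sigma\otimes\id$ is an $X$-equivariant section, and it restricts to $X$-equivariant sections $O\to T$ and $O'\to T'$. So the extensions $T$, $T'$, and $\cC\otimes A$, each with ideal $B$, yield exact triangles. By naturality, their boundary classes satisfy
\begin{equation}\label{nat}
\partial=\partial_\cC\circ\Sigma[\tau],\qquad\partial'=\partial_\cC\circ\Sigma[\tau'].
\end{equation}

{\it Step 2: the quotients.} Put $\tilde u:=[\pi']\circ u\circ[\pi]^{-1}\in KK(X;T,T')$. By Proposition \ref{pimsner}, $\tilde u$ composed with the inclusion $B\to T$ is the class of the inclusion $B\to T'$. Complete the pair $(1_B,\tilde u)$ to a morphism of exact triangles. The third component $x\in KK(X;O,O')$ is invertible, by the five lemma, and $\partial'\circ\Sigma x=\partial$.

Both $z(g)$ and $z(g')$ act on $K_0(A)\cong\ZZ$ as multiplication by $1-n\neq0$. Hence $u_*[1]=[1]$, and therefore $x_*[1]=[1]$. Theorem \ref{KG}(i) provides an isomorphism $\varphi:O\to O'$ over $X$ with $[\varphi]=x$.

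{\it Step 3: the Busby maps.} By \eqref{nat}, we have $\partial_\cC\circ\Sigma([\tau]-[\tau'\varphi])=0$. By exactness, $[\tau]-[\tau'\varphi]$ is the image of an element of $KK(X;O,\cC\otimes A)$.

We kill this element by enlarging $\cC$. Choose isometries $v_1,v_2$ on $\cF$ with $v_1v_1^*+v_2v_2^*=1$, and set
$$
\rho(c):=\sum_{m\geq0}v_2^mv_1cv_1^*v_2^{*m},\qquad\cM:=C^*(\cC,\rho(\cC),v_1,v_2).
$$
The algebra $\cM$ is separable, and $\rho(c)=v_1cv_1^*+v_2\rho(c)v_2^*$. If $\iota:\cC\to\cM$ is the inclusion, then $[\rho\otimes\id]=[\iota\otimes\id]+[\rho\otimes\id]$, so $[\iota\otimes\id]=0$ in $KK(X;\cC\otimes A,\cM\otimes A)$. Consequently
$$
[\tau]=[\tau'\varphi]\quad\text{in }KK(X;O,(\cM/\bK)\otimes A).
$$

Averaging over $\langle g\rangle$ shows that an invariant ideal $J$ has a strictly positive element $h$ fixed by all $\gamma_{g_s}$. Then $\tau(h)=1\otimes h$, so $\tau(\cO(J))$ generates $(\cM/\bK)\otimes J$. Averaging over $\langle g'\rangle$ gives the same conclusion for $\tau'$, and hence for $\tau'\varphi$. Thus Theorem \ref{KG}(ii) applies. Since $A$ is nuclear, $(\cM/\bK)\otimes A=(\cM\otimes A)/B\subset Q(B)$. Lemma \ref{glue} now gives a unitary $w\in Q(B)$ with $w\tau(O)w^*=\tau'(O')$.

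{\it Step 4: the index.} Let $\widetilde W\in M_2(M(B))$ be a unitary lift of $w\oplus w^*$. Put $E:=(T\oplus0)+M_2(B)$, define $E'$ likewise, and let $p:=1\oplus0$. The algebra $T$ is a full corner of $E$. By Proposition \ref{pimsner}, $K_0(E)$ is infinite cyclic with generator $[p]$, and $K_0(M_2(B))\to K_0(E)$ is multiplication by $1-n$. The same is true of $E'$.

Conjugation by $\widetilde W$ maps $E$ onto $E'$ and acts trivially on $K_0(M_2(B))$. As $1-n\neq0$, it follows that $[\widetilde Wp\widetilde W^*]-[p]=0$ in $K_0(E')$. This difference is the image of the index of $w$ under the injective map $K_0(M_2(B))\to K_0(E')$. So $w$ has index zero.

For unital $A$, every unitary of index zero in $Q(\bK\otimes A)$ lifts to a unitary multiplier \cite[\S1]{Mi}. Let $W$ be such a lift of $w$. Since $T$ and $T'$ are the full preimages of $\tau(O)$ and $\tau'(O')$, we have $WTW^*=T'$. The last assertion follows from \eqref{TJ}.
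\end{proof}

\section{Untwisting doubly $\Lambda$-commuting row isometries}

We now apply Theorem \ref{engine} to the rows of length at least two. This requires some information on the ideals of $\cT_\Lambda$.

Write $[k]:=\{1,\ldots,k\}$. Let $I_j$ be the ideal of $\cT_\Lambda$ generated by $p_j:=1-\sum_sS_{j,s}S_{j,s}^*$, a projection which commutes with the other rows. Primes will refer to a second family $\Lambda'$. An isomorphism $\Phi:\cT_\Lambda\to\cT_{\Lambda'}$ is called {\it Wold-preserving} if $\Phi(I_j)=I_j'$ for all $j$.

For $C\subset D\subset[k]$, let $\cT_D^C$ be the universal $C^*$-algebra for the rows indexed by $D$, subject to \eqref{rel} and to $p_i=0$ for $i\in C$. Thus $\cT_{[k]}^\emptyset=\cT_\Lambda$, $\cT_C^C=\otimes^\Lambda_{i\in C}\cO_{n_i}$, and $\cT_\emptyset^\emptyset=\CC$. From now on,
$$
\Gamma:=\prod_{j}\TT^{n_j}=\TT^F\times\Gamma_G,\qquad\Gamma_G:=\prod_{i\in G}\TT^{n_i},
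$$
and $\Gamma$ acts on these algebras by $\gamma_h(S_{j,t})=h_{j,t}S_{j,t}$. Let $g^i_s\in\Gamma$ have coordinates $\lambda_{j,i}(t,s)$ for $j\neq i$, and $1$ for $j=i$. Comparing \eqref{rel} with \eqref{cov}, we find that
\begin{equation}\label{iterate}
\cT_D^C=\cT(\cT^C_{D\setminus\{i\}},g^i),\qquad
\cT_D^{C\cup\{i\}}=\cO(\cT^C_{D\setminus\{i\}},g^i)\qquad(i\in D\setminus C).
\end{equation}
By induction, all these algebras are nonzero and nuclear. By Proposition \ref{pimsner}, $K_0(\cT_D^\emptyset)$ is infinite cyclic with generator $[1]$.

Let $\cJ_D^C$ be the image of $\bigcap_{j\notin D}I_j$ in $\cT_{[k]}^C$. In $\cT(A,g)$, the ideal $\bK\otimes A$ is essential and meets $\cT(J)$ in $\bK\otimes J$. Applying this to the rows outside $D$ in turn, we see that $\cJ_D^C$ is an essential ideal of $\cT_{[k]}^C$, and that
\begin{equation}\label{morita}
\cJ_D^C\cong\bK\Bigl(\bigotimes_{j\notin D}\ell^2(\FF_{n_j}^+)\Bigr)\otimes\cT_D^C .
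\end{equation}
The vacuum corner is the range of the $\Gamma$-equivariant embedding $x\mapsto x\prod_{j\notin D}p_j$ of $\cT_D^C$. Through this full corner we identify the ideals, the $K$-groups, and the centres of the multiplier algebras of $\cJ_D^C$ and $\cT_D^C$. In particular, $\Prim\cT_\Lambda$ is the disjoint union of the sets
$$
Y_C:=\{\mathfrak p:\ I_j\subset\mathfrak p\text{ if and only if }j\in C\}\cong\Prim\cT_C^C .
$$
For $j\in C\cap F$, we write $U_j$ for the unitary $S_{j,1}\in\cT_D^C$, and $U^m$ for the ordered product $\prod_jU_j^{m_j}$.

\begin{lemma}\label{stab}
Every point of $Y_C$ is fixed by $R_{C\cap F}^\perp\times\Gamma_G$.
\end{lemma}

\begin{proof}
Put $B:=C\cap F$. The elements of $\Gamma$ which fix all ideals of $\cT_C^C$ form a closed subgroup $\Gamma_0$. It contains $\TT^{n_j}$ for $j\notin C$, as these groups act trivially. It contains $\TT^{n_i}$ for $i\in C\cap G$, because every ideal is generated by elements of $\cT_{C\setminus\{i\}}^{C\setminus\{i\}}$, by \eqref{iterate} and Proposition \ref{ideals}.

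For $m\in\ZZ^B$, conjugation by $U^m$ equals $\gamma_h$ for an $h$ whose component in $\TT^B$ is $\theta(m,\cdot)$. So $\Gamma_0$ contains these components. They form a subgroup of $\TT^B$ with annihilator $R_B$, and the assertion follows by taking the closure.
\end{proof}

Fix $i\in G$ and put $A_i:=\cT_{[k]\setminus\{i\}}^\emptyset$. Lemma \ref{stab} applies to $A_i$ as well. The component of $g^i_s$ in $\TT^F$ is $\chi_{i,s}$, and these components generate $N_i^\perp$ as a closed group. For every $B\subset F$,
$$
N_i^\perp\subset H_i\subset(R_B\cap N_i)^\perp=R_B^\perp N_i^\perp .
$$
Hence $\langle g^i\rangle$, $H_i$, and $H_i\times\Gamma_G$ have the same orbits in $\Prim A_i$, and so the same invariant ideals. Let $X_i$ be the corresponding space, as in Theorem \ref{engine}. A path in $H_i\times\Gamma_G$ is an $X_i$-equivariant homotopy. Therefore $h\mapsto[\gamma_h]$ induces a unital ring homomorphism
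$$
\rho_i:\ZZ[\pi_0H_i]\to KK(X_i;A_i,A_i),\qquad\text{with}\quad\rho_i(z_i)=z(g^i).
$$

\begin{proposition}\label{onerow}
Let $i\in G$, and suppose that $\Lambda$ and $\Lambda'$ differ only in blocks involving the row $i$. If $H_i=H_i'$ and $\rho_i(z_i')=\rho_i(uz_i)$ for a unit $u\in\ZZ[\pi_0H_i]$, then there is a Wold-preserving isomorphism $\cT_\Lambda\to\cT_{\Lambda'}$.
\end{proposition}

\begin{proof}
The two algebras are $\cT(A_i,g^i)$ and $\cT(A_i,g'^i)$, and Theorem \ref{engine} applies with the invertible element $\rho_i(u)$. Conjugation by $W$ preserves $I_i=\bK\otimes A_i$. For $j\neq i$, the ideals $I_j$ and $I_j'$ are generated by the same invariant ideal of $A_i$, so they correspond as well.
\end{proof}

Two elements of a commutative ring are {\it associates} if one is a unit times the other.

\begin{theorem}\label{sufficient}
Suppose that $\Lambda$ and $\Lambda'$ have the same row lengths and that $\theta=\theta'$. Suppose also that, for each $i\in G$, we have $H_i=H_i'$, and $z_i,z_i'$ are associates in $\ZZ[\pi_0H_i]$. Then there is a Wold-preserving isomorphism $\cT_\Lambda\to\cT_{\Lambda'}$.
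\end{theorem}

\begin{proof}
For each $i\in G$ in turn, replace the blocks involving row $i$ by those of $\Lambda'$. The pair $(H_i,z_i)$ depends only on $\theta$ and the $\chi_{i,s}$, so it is unaffected by the other replacements. Proposition \ref{onerow} therefore applies at every stage.
\end{proof}

\begin{theorem}\label{untwist}
Let $\Lambda^\circ$ be obtained from $\Lambda$ by making every block $\Lambda_{i,j}$ with $n_i,n_j\geq2$ trivial. There is a Wold-preserving isomorphism $\Phi:\cT_\Lambda\to\cT_{\Lambda^\circ}$, and it is implemented by a unitary on $\ell^2(\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+)$. In particular, if all $n_i\geq2$, then $\cT_\Lambda\cong\cT_{n_1}\otimes\cdots\otimes\cT_{n_k}$.
\end{theorem}

\begin{proof}
The data $\theta,H_i,z_i$ do not involve the altered blocks, so Theorem \ref{sufficient} gives $\Phi$. In the standard representation, $\bigcap_jI_j$ is the algebra of compact operators \cite[\S6]{Po}. Since $\Phi$ preserves this ideal, it is spatial.
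\end{proof}

\begin{corollary}\label{tuples}
On every Hilbert space $\cK$, there is a bijection $V\mapsto V^\circ$ from the $k$-tuples of doubly $\Lambda$-commuting row isometries onto the doubly $\Lambda^\circ$-commuting ones, with the following properties.
\begin{enumerate}
\item[(i)] $V$ and $V^\circ$ generate the same $C^*$-algebra of operators on $\cK$.
\item[(ii)] $V$ and $V^\circ$ have the same $2^k$ Wold subspaces.
\item[(iii)] A bounded operator intertwines two tuples $V,W$ and their adjoints if and only if it does so for $V^\circ,W^\circ$.
\end{enumerate}
If all $n_i\geq2$, then $V^\circ$ is doubly commuting, and the unitary equivalence classes of the tuples $V$ correspond bijectively to the families $([\pi_C])_{C\subset[k]}$ of classes of unital representations of the ordinary tensor products $\otimes_{i\in C}\cO_{n_i}$.
\end{corollary}

\begin{proof}
Let $\pi_V$ be the representation of $\cT_\Lambda$ given by $V$, and define $V^\circ$ by $\pi_{V^\circ}:=\pi_V\circ\Phi^{-1}$. This is a bijection satisfying (i) and (iii). The ideal $I_j$ is the closed span of the elements $S_{j,\mu}p_jx$ with $x\in\cT_\Lambda$, so the pure part of the row $V_j$ acts on $\overline{\pi_V(I_j)\cK}$. The Wold subspaces are intersections of these spaces and their orthogonal complements \cite[\S1]{Po}, which proves (ii). For the last statement, apply the classification in \cite[\S3]{Po} to $V^\circ$.
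\end{proof}

\section{Isomorphism invariants}

We turn to the parts of $\Lambda$ that can be recovered from the abstract algebra $\cT_\Lambda$. The first result reduces the question to Wold-preserving maps.

\begin{proposition}\label{permute}
Let $\Phi:\cT_\Lambda\to\cT_{\Lambda'}$ be an isomorphism. Then $k=k'$ and, after a permutation of the rows of $\Lambda'$, the map $\Phi$ is Wold-preserving and $n_i=n_i'$ for all $i$.
\end{proposition}

\begin{proof}
The set $Y_\emptyset$ consists of the zero ideal. The set $Y_{\{i\}}$ is a circle if $n_i=1$ and a point otherwise. In both cases it is a single orbit $\Gamma\mathfrak p$. It is dense in the hull of $I_i$, since $\cJ_{\{i\}}^{\{i\}}$ is essential in $\cT_\Lambda/I_i$. As $\Gamma$ is compact, $\Gamma\overline{\{\mathfrak p\}}$ is closed, so it is the whole hull. In other words, every primitive ideal containing $I_i$ contains a member of $Y_{\{i\}}$.

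There are no proper inclusions between members of $\bigcup_iY_{\{i\}}$. This union is therefore the set of minimal nonzero primitive ideals. Each $Y_{\{i\}}$ is connected and closed in the union, so these sets are its components, and $\Phi$ matches them with the sets $Y'_{\{i\}}$. Finally, $I_i$ is the intersection of the members of $Y_{\{i\}}$, and $K_0(\cJ_{\{i\}}^{\{i\}})\cong\ZZ/(n_i-1)\ZZ$ determines $n_i$.
\end{proof}

\begin{theorem}\label{necessary}
If there is a Wold-preserving isomorphism $\Phi:\cT_\Lambda\to\cT_{\Lambda'}$, then $\theta=\theta'$, and $R_B\cap N_i=R_B\cap N_i'$ for all $B\subset F$ and $i\in G$. In particular, $H_i=H_i'$.
\end{theorem}

\begin{proof}
The map $\Phi$ induces isomorphisms of all the subquotients $\cJ_D^C$, compatible with inclusions and quotient maps. Let $B\subset F$. In $K_0(\cT_B^\emptyset)\cong\ZZ$ we have $\Phi_*[1]=\pm[1]$. The sign is positive, because the quotient $\cT_B^B$ is a noncommutative torus and has a tracial state. Hence $\Phi_*[1]=[1]$ in $K_0(\cT_B^B)$.

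Averaging any tracial state of $\cT_B^B$ over the connected group $\TT^B$ gives the canonical one, so all tracial states induce the same map $\operatorname{tr}$ on $K_0(\cT_B^B)$. By \eqref{morita}, $\Phi_*$ preserves $\operatorname{tr}$. It also commutes with the boundary maps $\partial_j$ of the extensions
$$
0\to\cJ_{B\setminus\{j\}}^{B\setminus\{j\}}\to\cJ_B^{B\setminus\{j\}}\to\cJ_B^B\to0\qquad(j\in B).
$$
Here $U_j$ lifts to an isometry with defect $p_j$, and the other $U_l$ lift to unitaries. Thus
\begin{equation}\label{index}
\partial_j[U^m]=-m_j[1],\qquad m\in\ZZ^B .
\end{equation}
Taking $B=\{l\}$, we see that $\Phi_*[U_l]=[U_l']$ in $K_1(C(\TT))$.

Now let $B=\{j,l\}$. By Proposition \ref{pimsner} and the six-term sequence, the map $\partial_j:K_0(\cT_B^B)\to K_1(C(\TT))$ is onto, and its kernel is generated by $[1]$. To prove that $\theta=\theta'$, it suffices to show that
\begin{equation}\label{trace}
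\lambda_{j,l}=\exp(2\pi\ii\operatorname{tr}x)\qquad\text{whenever }\ \partial_jx=[U_l].
\end{equation}
It is enough to check one such $x$. If $\lambda_{j,l}=1$, then $\operatorname{tr}$ is integer valued and \eqref{trace} holds. Otherwise, write $\lambda_{j,l}=e^{2\pi\ii\vartheta}$ with $0<\vartheta<1$. We compute with Rieffel's projection \cite{Ri}, as in the appendix of \cite{PV}.

In $\cT_B^{\{l\}}$, put $V:=S_{j,1}$ and identify $C^*(U_l)$ with $C(\RR/\ZZ)$, so that $Vf=f(\cdot+\vartheta)V$. Fix $0<\varepsilon<\min(\vartheta,1-\vartheta)$. Let $f$ increase linearly from $0$ to $1$ on $[0,\varepsilon]$, equal $1$ on $[\varepsilon,\vartheta]$, decrease linearly to $0$ on $[\vartheta,\vartheta+\varepsilon]$, and vanish elsewhere. Let $b$ equal $(f-f^2)^{1/2}$ on $[0,\varepsilon]$ and $0$ elsewhere, and put $y:=f+bV+V^*b$. Using $bVb=0$, $fbV+bVf=bV$, and $V^*p_j=0$, we obtain
$$
y-y^2=b^2p_j,\qquad y\,cp_j=fcp_j\quad\text{for $c$ supported in }[0,\varepsilon].
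$$
So $y$ lifts a projection of trace $\int f=\vartheta$. Write $e^{2\pi\ii t}-1=\psi(t)(t-t^2)$ with $\psi$ entire. Then $e^{2\pi\ii y}=1+\psi(f)b^2p_j$. The function $1+\psi(f)b^2$ equals $e^{2\pi\ii f}$ on $[0,\varepsilon]$ and $1$ elsewhere, so it has winding number one. This proves \eqref{trace}.

Finally, fix $B\subset F$ and $i\in G$, and let $\cZ$ be the centre of $M(\cJ^B_{B\cup\{i\}})$. The centre of $\cT_B^B$ is the closed span of the $U^m$ with $m\in R_B$. By Proposition \ref{centre}, restriction to $\cJ_B^B$ identifies $\cZ$ with the closed span of the $U^m$ with $m\in R_B\cap N_i$. This is the algebra of continuous functions on a torus, and each of its unitaries is homotopic to exactly one $U^m$.

A unitary $v\in\cZ$ defines a map $K_0(\cJ_B^B)\to K_1(\cJ_B^B)$ by $[p]\mapsto[vp+1-p]$, and $[v]\in K_1(\cT_B^B)$ is the image of $[1]$. Since $\Phi_*[1]=[1]$, we have $\Phi_*[v]=[\Phi(v)]$. The class $[1]$ in \eqref{index} has infinite order, so
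\begin{equation}\label{homotopic}
\Phi(U^m)\text{ is homotopic to }U'^m\text{ in the unitary group of }\cZ'
\end{equation}
for every $m\in R_B\cap N_i$. In particular $R_B\cap N_i\subset R_B\cap N_i'$, and equality follows by symmetry.
\end{proof}

For $i\in G$ and $B\subset F$, let $H_{i,B}$ be the closed subgroup of $\TT^B$ generated by the components $\chi_{i,s}|_B$, and put
$$
z_{i,B}:=1-\sum_{s=1}^{n_i}[\chi_{i,s}|_B]\in\ZZ[\pi_0H_{i,B}].
$$

\begin{theorem}\label{monodromy}
Suppose that there is a Wold-preserving isomorphism $\Phi:\cT_\Lambda\to\cT_{\Lambda'}$, and that $\theta$ is trivial on $\ZZ^B\times\ZZ^B$. Then $H_{i,B}=H'_{i,B}$, and $z_{i,B}$, $z'_{i,B}$ generate the same ideal. They are associates if $\dim H_{i,B}\leq1$ or if $z_{i,B}$ is not a zero divisor.
\end{theorem}

\begin{proof}
Here $R_B=\ZZ^B$, and $H:=H_{i,B}$ is the annihilator of $\ZZ^B\cap N_i$ in $\TT^B$. So $H=H'_{i,B}$ by Theorem \ref{necessary}. Put $\Omega:=\TT^B/H$ and $R:=\ZZ[\pi_0H]$.

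The algebra $\cT^B_{B\cup\{i\}}=\cT(C(\TT^B),g^i)$ has centre $C(\Omega)$. Local sections of $\TT^B\to\Omega$ exhibit it as the section algebra of a locally trivial bundle with fibre $\cT(C(H),g^i)$, whose transition maps are induced by translations of $H$. The ideal $\bK\otimes C(\TT^B)$ corresponds to the subbundle with fibre $\bK\otimes C(H)$.

By Proposition \ref{pimsner}, both fibres have $K_0$-group $K^0(H)$. Under translation this is a free $R$-module of rank $r\geq1$, with $r=1$ if $\dim H\leq1$. The inclusion of fibres induces multiplication by $z_{i,B}$. In both bundles, the monodromy of $K_0$ along a loop is translation by the image of the loop under the connecting map $\pi_1\Omega\to\pi_0H$. This map is onto, because $\TT^B$ is connected.

After stabilization, $\Phi$ gives an isomorphism of these pairs of bundles which covers a homeomorphism of $\Omega$. By \eqref{homotopic}, the homeomorphism acts trivially on $H^1(\Omega;\ZZ)$. As $\Omega$ is a torus, it also acts trivially on $\pi_1\Omega$. A bundle isomorphism intertwines monodromy, so the induced maps on the $K_0$-groups of the fibres are $R$-linear. We obtain $u,v\in GL_r(R)$ with $uz_{i,B}=z'_{i,B}v$. Comparing the annihilators of the cokernels gives $z_{i,B}R=z'_{i,B}R$. If $z_{i,B}$ is not a zero divisor, this makes the two elements associates. If $r=1$, then $u$ and $v$ are themselves units of $R$.
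\end{proof}

\section{Classification of the universal $C^*$-algebras}

It remains to compare the sufficient conditions of Section 3 with the necessary conditions of Section 4. We begin with the statements that need no hypothesis on $\Lambda$.

\begin{theorem}\label{sharp}
The following hold for all row lengths and all $\Lambda$.
\begin{enumerate}
\item[(i)] $\cT_\Lambda\cong\cT_{n_1}\otimes\cdots\otimes\cT_{n_k}$ if and only if $\Lambda_{i,j}$ is trivial whenever $\min(n_i,n_j)=1$.
\item[(ii)] Up to a permutation of the rows, the data $(n_i)$, $\theta$, $(H_i)_{i\in G}$ are isomorphism invariants of $\cT_\Lambda$. At most $\prod_{i\in G}|\pi_0H_i|^{n_i}$ isomorphism classes share the same data.
\end{enumerate}
\end{theorem}

\begin{proof}
The invariance in (ii) is Proposition \ref{permute} together with Theorem \ref{necessary}. The bound follows from Theorem \ref{sufficient}, since $z_i$ is determined by $n_i$ elements of $\pi_0H_i$. The untwisted algebra has $\theta=1$ and $H_i=\{1\}$. As $\chi_{i,s}\in H_i$, the condition in (i) is necessary. It is sufficient by Theorem \ref{untwist}.
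\end{proof}

Call $\theta$ {\it generic} if $R_B=0$ whenever $|B|\geq2$. This is automatic if $|F|\leq1$. It also holds if the numbers $\lambda_{j,l}$, for $j<l$ in $F$, are multiplicatively independent. For $i\in G$ and $j\in F$, write $H_{i,j}$ and $z_{i,j}$ for $H_{i,\{j\}}$ and $z_{i,\{j\}}$. Thus $H_{i,j}$ is the closed subgroup of $\TT$ generated by the entries of $\Lambda_{j,i}$. If it is all of $\TT$, then $z_{i,j}=1-n_i$. If it has finite order $N$, and $\lambda_{j,i}(1,s)=e^{2\pi\ii a_s/N}$, then
$$
z_{i,j}=1-x^{a_1}-\cdots-x^{a_{n_i}}\in\ZZ[x]/(x^N-1).
$$

\begin{theorem}\label{generic}
Suppose that $\theta$ is generic. Then $\cT_\Lambda\cong\cT_{\Lambda'}$ if and only if $k=k'$ and, after a permutation of the rows of $\Lambda'$, the following conditions hold:
\begin{enumerate}
\item[(i)] $n_i=n_i'$ for all $i$, and $\lambda_{j,l}=\lambda'_{j,l}$ for distinct $j,l\in F$;
\item[(ii)] for all $i\in G$ and $j\in F$, we have $H_{i,j}=H'_{i,j}$, and $z_{i,j}$, $z'_{i,j}$ are associates.
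\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{permute} and Theorems \ref{necessary} and \ref{monodromy}. For the converse, genericity gives $H_i=\prod_{j\in F}H_{i,j}=H_i'$. As in Theorem \ref{sufficient}, we may assume that $\Lambda$ and $\Lambda'$ differ only in blocks involving one row $i\in G$. We claim that
\begin{equation}\label{product}
(1-[\gamma_h])\circ(1-[\gamma_{h'}])=0\quad\text{in }KK(X_i;A_i,A_i)
\end{equation}
for $h\in H_{i,j}$ and $h'\in H_{i,l}$ with $j\neq l$.

The algebra $A_i$ is nuclear, and $U\mapsto A_i(U)$ preserves all suprema and infima. Under these hypotheses, the natural map from $KK(X_i;A_i,A_i)$ to $E(X_i;A_i,A_i)$ is an isomorphism \cite{G2}. So we may work in $E(X_i)$, where every extension over $X_i$ gives an exact triangle \cite[\S2]{DM}.

Let $J\subset A_i$ be the ideal generated by $p_j$, with quotient map $q$. By Lemma \ref{stab} and genericity, the $r$th circle of $\TT^F$ fixes $Y_C$ pointwise unless $C\cap F=\{r\}$. The primitive ideals of $J$ have $j\notin C$, and those of $A_i/J$ have $j\in C$. Hence the $j$th circle fixes every ideal of $J$, and the $l$th circle fixes every ideal of $A_i/J$. It follows that $\gamma_h$ on $J$, and $\gamma_{h'}$ on $A_i/J$, are $X_i$-equivariantly homotopic to the identity. By exactness, the first fact gives $1-[\gamma_h]=y\circ[q]$ for some $y$. The second gives $[q]\circ(1-[\gamma_{h'}])=0$. This proves \eqref{product}.

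For $w\in\ZZ[\pi_0H_i]$, let $w_j$ be its image in $\ZZ[\pi_0H_{i,j}]$, regarded as a subring, and let $\epsilon(w)\in\ZZ$ be its augmentation. Expanding a group element as a product of its coordinates and using \eqref{product}, we get
$$
\rho_i(w)=\epsilon(w)+\sum_{j\in F}\bigl(\rho_i(w_j)-\epsilon(w)\bigr).
$$
Choose units $u^{(j)}$ with $u^{(j)}z_{i,j}=z'_{i,j}$. Since $\epsilon(z_{i,j})=\epsilon(z'_{i,j})=1-n_i\neq0$, each has augmentation $1$. So the unit $u:=\prod_ju^{(j)}$ satisfies $\epsilon(uz_i)=\epsilon(z_i')$ and $(uz_i)_j=z'_{i,j}$ for every $j$. Thus $\rho_i(uz_i)=\rho_i(z_i')$, and Proposition \ref{onerow} applies.
\end{proof}

\begin{theorem}\label{other}
Assume one of the following:
\begin{enumerate}
\item[(a)] every $H_i$ is connected;
\item[(b)] $\theta=1$ and, for each $i\in G$, either $\dim H_i\leq1$ or $z_i$ is not a zero divisor.
\end{enumerate}
Then $\cT_\Lambda\cong\cT_{\Lambda'}$ if and only if the hypotheses of Theorem \ref{sufficient} hold after a permutation of the rows of $\Lambda'$. In particular, if $n_1=\cdots=n_k=1$, the matrix $[\lambda_{j,l}]$, up to a simultaneous permutation of rows and columns, is a complete invariant.
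\end{theorem}

\begin{proof}
By Proposition \ref{permute} and Theorems \ref{sufficient} and \ref{necessary}, we only need to show that a Wold-preserving isomorphism forces $z_i$ and $z_i'$ to be associates. In case (a), both equal $1-n_i$. In case (b), we have $H_i=H_{i,F}$ and $z_i=z_{i,F}$, so Theorem \ref{monodromy} applies. If $G=\emptyset$, then (a) holds vacuously.
\end{proof}

For every fixed $\theta$, almost every choice of the other blocks has $N_i=0$ for all $i\in G$. Then $H_i=\TT^F$, and all these choices give the same algebra. Theorems \ref{generic} and \ref{other} also cover every case with $k=2$. We spell out the answer for the algebras $\cE^q_{n,m}$ of \cite{KOPWY}, which correspond to $n_1=n$, $n_2=m$, and $\lambda_{1,2}(s,t)=\bar q$. Part (iii) below was known.

\begin{corollary}\label{q}
Let $q,q'\in\TT$.
\begin{enumerate}
\item[(i)] If $n,m\geq2$, then $\cE^q_{n,m}\cong\cE^{q'}_{n,m}$.
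\item[(ii)] If $m\geq2$, then $\cE^q_{1,m}\cong\cE^{q'}_{1,m}$ if and only if $q=q'$ or neither of $q,q'$ is a root of unity.
\item[(iii)] $\cE^q_{1,1}\cong\cE^{q'}_{1,1}$ if and only if $q'\in\{q,\bar q\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (iii) follow from Theorems \ref{untwist} and \ref{other}. For (ii), we use Theorem \ref{generic}. If neither number is a root of unity, then $H_{2,1}=H'_{2,1}=\TT$ and the algebras are isomorphic.

Suppose that the algebras are isomorphic and that $q$ has order $N$. Then $q'=q^a$ with $1\leq a\leq N$, and $1-mx^a$ is a multiple of $1-mx$ in $\ZZ[x]/(x^N-1)$. Sending $x$ to $m^{-1}\in\ZZ/(m^N-1)\ZZ$ shows that $m^N-1$ divides $m^{a-1}-1$. Hence $a=1$.
\end{proof}

\begin{remark}\label{left}
Outside Theorems \ref{generic} and \ref{other}, we have not determined which of the finitely many candidates in Theorem \ref{sharp}(ii) are isomorphic. The condition of Theorem \ref{sufficient} is not the general answer. To see this, take $(n_1,n_2,n_3)=(1,1,2)$ with $\lambda_{1,2}=\lambda'_{1,2}$ of infinite order, and let
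$$
\chi_{3,1}=(1,1),\quad\chi_{3,2}=(-1,-1),\qquad\chi'_{3,1}=(-1,1),\quad\chi'_{3,2}=(1,-1).
$$
Then $\cT_\Lambda\cong\cT_{\Lambda'}$ by Theorem \ref{generic}. Here $H_3=\{\pm1\}^2$, and $z_3$ is a unit. But $z_3'$ is not a unit, since the character $(h_1,h_2)\mapsto h_1h_2$ sends it to $3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cu} J.~Cuntz, Simple $C^*$-algebras generated by isometries, {\it Comm. Math. Phys.} {\bf 57} (1977), 173--185.

\bibitem{Da} M.~Dadarlat, The $C^*$-algebra of a vector bundle, {\it J. Reine Angew. Math.} {\bf 670} (2012); arXiv:1004.1722.

\bibitem{DM} M.~Dadarlat and R.~Meyer, $E$-theory for $C^*$-algebras over topological spaces, {\it J. Funct. Anal.} {\bf 263} (2012); arXiv:0912.0283.

\bibitem{DJP} M.~de Jeu and P.~R.~Pinto, The structure of doubly non-commuting isometries, {\it Adv. Math.} {\bf 368} (2020), 107149.

\bibitem{G1} J.~Gabe, Classification of $\cO_\infty$-stable $C^*$-algebras, {\it Mem. Amer. Math. Soc.} {\bf 293} (2024); arXiv:1910.06504.

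\bibitem{G2} J.~Gabe, Lifting theorems for completely positive maps, {\it J. Noncommut. Geom.} {\bf 16} (2022); arXiv:1508.00389.

\bibitem{G3} J.~Gabe, Classification of quasi-free compact group actions on Cuntz algebras, arXiv:2407.12059.

\bibitem{GLN} J.~Gabe, H.~Lin and P.~W.~Ng, Extensions of $C^*$-algebras, arXiv:2307.15558.

\bibitem{Ka} T.~Katsura, On $C^*$-algebras associated with $C^*$-correspondences, {\it J. Funct. Anal.} {\bf 217} (2004), 366--401.

\bibitem{Ki} E.~Kirchberg, Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren, in {\it $C^*$-algebras (M\"unster, 1999)}, Springer, 2000, 92--141.

\bibitem{KPS} A.~Kumjian, D.~Pask and A.~Sims, On the $K$-theory of twisted higher-rank-graph $C^*$-algebras, {\it J. Math. Anal. Appl.} {\bf 401} (2013); arXiv:1211.1445.

\bibitem{KOPWY} A.~Kuzmin, V.~Ostrovskyi, D.~Proskurin, M.~Weber and R.~Yakymiv, On $q$-tensor products of Cuntz algebras, {\it Internat. J. Math.} {\bf 33} (2022), 2250017; arXiv:2112.06690.

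\bibitem{MN} R.~Meyer and R.~Nest, $C^*$-algebras over topological spaces: the bootstrap class, {\it M\"unster J. Math.} {\bf 2} (2009); arXiv:0712.1426.

\bibitem{Mi} J.~A.~Mingo, $K$-theory and multipliers of stable $C^*$-algebras, {\it Trans. Amer. Math. Soc.} {\bf 299} (1987), 397--411.

\bibitem{NW} P.~W.~Ng and C.~Wang, A note on purely infinite corona algebras and extensions, arXiv:2602.20591.

\bibitem{PW} N.~C.~Phillips and N.~Weaver, The Calkin algebra has outer automorphisms, {\it Duke Math. J.} {\bf 139} (2007), 185--202.

\bibitem{Pi} M.~V.~Pimsner, A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\ZZ$, {\it Fields Inst. Commun.} {\bf 12} (1997), 189--212.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras, {\it J. Operator Theory} {\bf 4} (1980), 93--118.

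\bibitem{Po} G.~Popescu, Doubly $\Lambda$-commuting row isometries, universal models, and classification, {\it J. Funct. Anal.} {\bf 279} (2020), 108798.

\bibitem{RSS} N.~Rakshit, J.~Sarkar and M.~Suryawanshi, Orthogonal decompositions and twisted isometries, {\it Internat. J. Math.} {\bf 33} (2022).

\bibitem{Ri} M.~A.~Rieffel, $C^*$-algebras associated with irrational rotations, {\it Pacific J. Math.} {\bf 93} (1981), 415--429.

\bibitem{Ro} M.~R{\o}rdam, {\it Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. {\bf 126}, Springer, 2002.

\bibitem{SS} B.~Solel and M.~Suryawanshi, Twisted representations of product systems of $C^*$-correspondences: Wold decomposition and unitary extensions, arXiv:2601.09391.

\bibitem{Sz} G.~Szab\'o, Equivariant Kirchberg--Phillips-type absorption for amenable group actions, {\it Comm. Math. Phys.} {\bf 361} (2018); arXiv:1610.05939.

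\bibitem{W} M.~Weber, On $C^*$-algebras generated by isometries with twisted commutation relations, {\it J. Funct. Anal.} {\bf 264} (2013); arXiv:1207.3038.

\end{thebibliography}

\end{document}
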